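# Current-vortex sheets in incompressible MHD: large fronts, thin layers and persistence of analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the equations of ideal incompressible magnetohydrodynamics, locally in time, for bounded data that are analytic only along vector fields tangent to given hypersurfaces. Neither smallness nor a stability condition is required. It follows that every compact analytic current-vortex sheet has a unique analytic evolution, which is a limit of smooth flows on a fixed time interval. For graphs in a three-dimensional slab, we also prove that analyticity persists as long as a Sobolev norm stays bounded and Syrovatskii's condition holds uniformly.

## 1. Introduction

### 1.1. Motivation

Let $d\ge2$ and $0\le d_0<d$. Let $\Omega$ be a bounded domain with analytic boundary in $\mathbb M=\mathbb T^{d_0}\times\mathbb R^{d-d_0}$. The velocity $u$, magnetic field $H$ and total pressure $q$ of a homogeneous ideal plasma obey
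$$
\begin{cases}\partial_tu+\operatorname{div}(u\otimes u-H\otimes H)+\nabla q=0,\\ \partial_tH+\operatorname{div}(H\otimes u-u\otimes H)=0,\\ u,\ H\ \text{ solenoidal}.\end{cases}\tag{1.1}
$$
The divergence acts on rows. *Solenoidal* means orthogonal in $L^2(\Omega)$ to all gradients, that is, divergence-free and tangent to $\partial\Omega$.

Let $\Gamma\subset\Omega$ be a compact analytic hypersurface, possibly disconnected. A function is *piecewise analytic* if its restriction to each component of $\Omega\setminus\Gamma$ extends holomorphically near the closure of that component. An *analytic current-vortex sheet* is a weak solution of (1.1) that is piecewise analytic with respect to a $C^1$ family $\Gamma(t)$, with unit normal $\nu$, and satisfies
$$
u^\pm\cdot\nu=\text{normal speed of }\Gamma(t),\qquad H^\pm\cdot\nu=0,\qquad [q]=0.\tag{1.2}
$$
We require the extensions to be continuous in $t$ and, locally in time, defined on fixed complex neighbourhoods.

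We ask whether such solutions exist for arbitrary fronts, whether they describe smooth flows with thin layers, and how long they remain analytic.

### 1.2. Background

Pierre [Pi] constructed analytic current-vortex sheets in $\mathbb T^2\times(-1,1)$ when the initial front is a graph that is small in an analytic norm. His lifespan depends on analytic norms of the data. He left open the propagation of analyticity over a time governed by Sobolev norms.

The Sobolev theory without surface tension assumes Syrovatskii's condition
$$
|[u]\times H^+|^2+|[u]\times H^-|^2<2|H^+\times H^-|^2.\tag{1.3}
$$
After the a priori estimates of [CMST], well-posedness was proved by Sun, Wang and Zhang [SWZ] for graphs, and by Liu and Xin [LX] for general fronts. For $H\neq0$, with neither a stability condition nor surface tension, we know of no existence theorem beyond [Pi]. Analytic vortex sheets with $H=0$ go back to [SSBF].

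For $H=0$, the thin layer limit was justified in two dimensions in [BP, CLS, EFM1]. Enciso, Fernández and Meyer [EFM2] recently treated three-dimensional Birkhoff–Rott sheets by following a moving foliation. We allow a magnetic field, vorticity and current in the bulk, and any dimension. Unlike [EFM2], we do not prescribe the support of the approximating vorticity.

Persistence of analyticity for the Euler equations in a fixed domain is classical [BB, AM, KV]. Conormal analyticity is propagated in [IKS] for $H^r$ solutions with $r\ge4$, which have no jumps.

Several of our tools are borrowed. Norms built on words of vector fields come from [Ne, Ko], and regularity along tangent fields is familiar from vortex patches [Ch]. We follow [Pi] in using a small weight on normal derivatives and Piola transforms that make the constraints linear. Section 6 uses the wave equation for the front found in [SWZ] and a lifting in the manner of [La].

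### 1.3. Conormal vector fields

Fix a function $y$, analytic near $\overline\Omega$, and set $n=\nabla y$. We treat two situations together.

**(a)** The set $S=\{y=0\}\cap\overline\Omega$ contains $\partial\Omega$, and $n\ne0$ on $S$. We put $w=y$.

**(b)** We have $n\neq0$ on $\overline\Omega$, and $y$ is locally constant on $S=\partial\Omega$. We put $w=0$.

Every compact analytic hypersurface $\Gamma_0\subset\Omega$ falls under (a), with $S=\Gamma_0\cup\partial\Omega$. Indeed, each component of $S$ separates $\mathbb M$, since any loop can be translated away from it. So $S$ has a smooth defining function. By Cartan's Theorem A [Ca] and a partition of unity, this function is a finite sum $\sum g_iy_i$ near $\overline\Omega$, with $g_i$ smooth and $y_i$ analytic and zero on $S$. Replacing the $g_i$ by uniformly close analytic functions gives $y$. For a graph in the slab, take $y=(x_3-f_0)(1-x_3^2)$.

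Let $Z_1,\dots,Z_m$ be the list of the fields $Z_{ij}=n_i\partial_j-n_j\partial_i$ and $w\partial_j$. With $\lambda=|n|^2+w^2>0$, direct computation gives
$$
\lambda\,\partial_j=n_j\,n\cdot\nabla+\sum_in_iZ_{ij}+w\,(w\partial_j),\tag{1.4}
$$
$$
\partial_j(V\cdot n)=\sum_iZ_{ij}V_i+V\cdot\partial_jn+n_j\operatorname{div}V.\tag{1.5}
$$
The $Z_k$ are tangent to $S$. If $g,Z_kg\in L^2(\Omega\setminus S)$, a cut-off near $S$ and Friedrichs' lemma approximate $g$ by smooth functions in the graph norm of $Z_k$. Hence $Z_kg$ has no mass on $S$, Leibniz' rule holds, and integrating $Z_k$ by parts gives no boundary term.

### 1.4. Scales of analytic Banach spaces

Let $\sigma\in[0,1]$, and let $\mathcal O$ be either $\Omega$ or $\Omega\setminus S$. We add the field $Z_0=\sigma\,n\cdot\nabla$, acting in $\mathcal D'(\mathcal O)$. For a word $I\in\{0,\dots,m\}^l$, write $Z_I=Z_{i_1}\cdots Z_{i_l}$. A word is *conormal* if it does not contain the letter $0$.

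Let $H^r_Z$ be the space of $g$ with $Z_Ig\in L^2$ for all conormal words of length at most $r$. Let $\mathcal A$ be the Banach space of $g$ with $Z_Ig\in L^\infty\cap H^d_Z$ for all conormal words of length at most $d$. It is an algebra by Leibniz' rule. Set
$$
\|g\|_\rho=\sum_{l\ge0}\frac{\rho^l}{l!}\max_{|I|=l}\|Z_Ig\|_{\mathcal A},\qquad |g|_\rho=\sum_{l\ge0}\frac{\rho^l}{l!}\max_{|I|=l,\ I\text{ conormal}}\|Z_Ig\|_{L^2}.
$$
The first norm defines a Banach space $\mathcal B_\rho$. For $\rho'<\rho$, with $C$ independent of $\rho$ and $\sigma$, we have
$$
\|gh\|_\rho\le C\|g\|_\rho\|h\|_\rho,\quad |gh|_\rho\le C\|g\|_\rho|h|_\rho,\quad \|Z_kg\|_{\rho'}\le\frac{\|g\|_\rho}{\rho-\rho'}.\tag{1.6}
$$
The first two bounds are Leibniz' rule, and the third follows by differentiating the series in $\rho$. The third also holds for $|\cdot|_\rho$ when $k\geq1$.

We shall use the following *change of generators*. Suppose one finite family of fields consists of combinations, with analytic coefficients, of a second family of analytic fields. Then uniform bounds $C^{l+1}l!$ on the derivatives of order $l$ along the second family imply such bounds along the first. To see this, apply the analogue of (1.6) $l$ times with steps $\rho/2l$.

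In particular, functions analytic on $\overline\Omega$ (piecewise, if $\mathcal O=\Omega\setminus S$) lie in $\mathcal B_\rho$ for small $\rho$, uniformly in $\sigma$. By (1.4), the converse holds when $\sigma>0$.

Finally, $\mathcal T_\rho$ is the space of vector fields $W\in\mathcal B_\rho$ such that $W\cdot n=w\beta_W$ with $\beta_W\in\mathcal B_\rho$. In case (b) we set $\beta_W=0$. The norm is $\|W\|_\rho+\|\beta_W\|_\rho$. By (1.4),
$$
W\cdot\nabla=\sum_{k\ge1}c_k(W)Z_k,\tag{1.7}
$$
where $c_k(W)$ is linear in $(W,\beta_W)$ with analytic coefficients.

### 1.5. Main theorems

**Theorem 1.1.** *There are $\rho_0,\sigma_0>0$, depending only on $(\Omega,y)$, such that for all $\rho\in(0,\rho_0]$ and $R>0$ there is $T>0$ with the following property. Let $\sigma\in[0,\sigma_0]$, and let $u_0\in\mathcal B_\rho$ and $H_0\in\mathcal T_\rho$ be solenoidal, with norms at most $R$. Then (1.1) has a bounded weak solution on $[0,T]$ with these data. There are bi-Lipschitz homeomorphisms $\Phi(t)$ of $\overline\Omega$, with $\Phi(0)=\mathrm{id}$, such that*
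$$
\Phi-\mathrm{id},\ D\Phi,\ u\circ\Phi,\ H\circ\Phi\in C^1([0,T];\mathcal B_{\rho/2}),\qquad\nabla(q\circ\Phi)\in C([0,T];\mathcal B_{\rho/2}).
$$
*This solution comes from the unique solution of system (2.2) below, and it does not depend on $\sigma$ or $\mathcal O$. On the above set of data, the solution map is continuous from $L^2$ to $C([0,T];L^2)$.*

The value $\sigma=0$ is allowed. For example, take $y=x_3$ in the slab, $u_0=(\nabla'^\perp\varphi_1,0)$ and $H_0=(\nabla'^\perp\varphi_2,0)$. The $\varphi_i$ need only be uniformly analytic in $x'=(x_1,x_2)$ and bounded measurable in $x_3$. Such data may contain a dense set of sheets.

**Theorem 1.2.** *Let $\Gamma_0\subset\Omega$ be any compact analytic hypersurface. Let $u_0,H_0$ be solenoidal and piecewise analytic, with $H_0$ tangent to $\Gamma_0$. There is $T>0$ such that:*

1. *there is a unique analytic current-vortex sheet $(u,H)$ on $[0,T]$ with these data;*
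2. *there are solutions $(u^\varepsilon,H^\varepsilon)$ of (1.1) on $[0,T]$, analytic on all of $\overline\Omega$, which converge to $(u,H)$ in $C([0,T];L^2)$ as $\varepsilon\to0$.*

For the last result, let $\Omega=\mathbb T^2\times(-1,1)$, $\Gamma(t)=\{x_3=f(t,x')\}$ and $\Omega^\pm(t)=\{x_3\gtrless f\}$. Primes denote horizontal components. Condition (1.3) amounts to the positivity on the front of the matrix
$$
\mathsf g=\tfrac12\big(H'^+\otimes H'^++H'^-\otimes H'^-\big)-\tfrac14[u']\otimes[u'].
$$
Consider the bounds
$$
\|f\|_{H^{7/2}}+\sum_\pm\|(u,H)\|_{H^3(\Omega^\pm(t))}\le M,\qquad|f|\le1-\frac1M,\qquad\mathsf g\ge\frac1M I.\tag{1.8}
$$

**Theorem 1.3.**

1. *Suppose an analytic current-vortex sheet satisfies (1.8) on $[0,T)$. There are $C,\Lambda$ depending only on $M$, and $\rho_1>0$ depending only on $M$ and the data, such that*
$$
\|\partial^{\alpha}f(t)\|_{H^{5/2}}+\|\partial^\alpha\big((u,H)\circ\Psi\big)(t)\|_{H^2(\{x_3\neq0\})}\le C\,|\alpha|!\,\big(\rho_1e^{-\Lambda t}\big)^{-|\alpha|}
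$$
*for all $\alpha$ and all $t<T$. Here $\Psi$ is the flattening map (6.1). If $T<\infty$, the analytic solution extends beyond $T$.*
2. *If analytic data satisfy (1.8) with constant $M_0$, the lifespan of the analytic solution is bounded below in terms of $M_0$ alone.*

This answers the question of [Pi] at the Sobolev regularity proposed there, in the whole range (1.3).

## 2. Sketch of proof

The Lagrangian flow is discontinuous across a sheet. We use instead a Lipschitz map $\Phi=\mathrm{id}+\xi$ that moves points only in the direction $n$. Set
$$
G=D\Phi,\quad J=\det G,\quad a=JG^{-1},\quad\mathsf M=aG^{-T},
$$
$$
U=u\circ\Phi,\quad K=H\circ\Phi,\quad V=aU,\quad B=aK.
$$
The columns of $a$ are divergence-free, by Piola's identity. The unknown is $\mathbf W=(\xi,V,B)$. Define
$$
\theta=\frac{V\cdot n}{n\cdot an+w^2},\qquad v=\frac{V-\theta\,an}{J},\qquad\text{so that}\quad v\cdot n=\frac{w^2\theta}J.\tag{2.1}
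$$
If $\partial_t\Phi=\theta n$, then $v$ is the velocity relative to the moving coordinates. By (1.7) and (2.1), transport by $v$ involves only $Z_1,\dots,Z_m$.

Let $\Pi$ be the orthogonal projector of $L^2(\Omega)^d$ onto gradients, and let $\mathbb P=1-\Pi$. We shall solve
$$
\begin{cases}\partial_t\xi=\theta n,\\ \partial_tV=F-\mathsf ME,\\ \partial_tB=B\cdot\nabla v-v\cdot\nabla B-(\operatorname{div}v)B,\end{cases}\qquad\mathbf W(0)=(0,u_0,H_0),\tag{2.2}
$$
where
$$
F=\dot a\,U-a\big(v\cdot\nabla U-J^{-1}B\cdot\nabla K\big),\qquad E=\big(1+\Pi(\mathsf M-I)\big)^{-1}\Pi F,
$$
and $\dot a$ is the derivative of $G\mapsto a$ in the direction $D(\theta n)$. For $\mathsf M$ close to $I$, the field $E$ is the unique gradient for which $F-\mathsf ME$ is solenoidal.

We write (2.2) as $\partial_t\mathbf W=\mathcal F(\mathbf W)$ in the Banach spaces
$$
\mathbb E_\rho=\{\xi,D\xi,V\in\mathcal B_\rho,\ \ B\in\mathcal T_\rho,\ \ \xi|_{\partial\Omega}=0,\ \ V,B\text{ solenoidal}\}.
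$$
Here $D\xi$ is taken in $\mathcal D'(\Omega)$. The norms $\|\mathbf W\|_\rho$ and $|\mathbf W|_\rho$ are the sums of those of $\xi,D\xi,V,B,\beta_B$. We use the following result.

**Theorem (Nishida [Ni]).** *Let $(\mathbb E_s)_{0<s\le\rho}$ be a scale of Banach spaces and $\mathbf W_0\in\mathbb E_\rho$. Suppose that, for all $s'<s$, $\mathcal F$ maps the ball $\|\mathbf W-\mathbf W_0\|_s<r$ into $\mathbb E_{s'}$, with bound and Lipschitz constant at most $L/(s-s')$. Then there is $c=c(L,r,\rho)>0$ such that the problem $\partial_t\mathbf W=\mathcal F(\mathbf W)$, $\mathbf W(0)=\mathbf W_0$, has a solution which, for each $s<\rho$, is $C^1$ on $[0,c(\rho-s))$ with values in that ball.*

Only $\xi$ has to be small, and it vanishes initially whatever the front. Section 3 bounds $\Pi$ without loss of radius. Sections 4 and 5 prove Theorems 1.1 and 1.2, and Section 6 proves Theorem 1.3.

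For formal series in $\rho$, the notation $\ll$ means inequality of all coefficients.

## 3. Analytic estimate of the pressure

**Proposition 3.1.** *There are $\rho_0,\sigma_0,C>0$, depending only on $(\Omega,y)$, such that $\|\Pi F\|_\rho\le C\|F\|_\rho$ and $|\Pi F|_\rho\le C|F|_\rho$ for all $\rho\le\rho_0$ and $\sigma\le\sigma_0$.*

In the proof, $c(\rho)$ denotes convergent series with nonnegative coefficients that depend only on $(\Omega,y)$.

### 3.1. The conormal derivatives

**Step 1: a commutator formula.** Let $Z=\zeta\cdot\nabla$ be one of $Z_1,\dots,Z_m$, and let $F\in C^\infty(\overline\Omega)$. Then $E=\Pi F=\nabla p$ and $V=\mathbb PF$ are smooth. The field $ZE+(D\zeta)^TE=\nabla(Zp)$ is a gradient. The field $ZV-(D\zeta)V+(\operatorname{div}\zeta)V$ is divergence-free, and it is tangent to $\partial\Omega$ because $\zeta$ and $V$ are. Since $[Z,\Pi]F=\mathbb PZE-\Pi ZV$, we obtain
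$$
[Z,\Pi]=-\mathbb P\,(D\zeta)^T\,\Pi-\Pi\,(D\zeta-\operatorname{div}\zeta)\,\mathbb P.\tag{3.1}
$$
By density this holds whenever $F,ZF\in L^2$. By induction, $\Pi$ is bounded on every $H^r_Z$.

**Step 2: boundedness on $\mathcal A$.** We first note that
$$
\|g\|_{L^\infty}\le C\|(g,\nabla g)\|_{H_Z^{d-1}}.\tag{3.2}
$$
Near a point where $w\ne0$, this is the embedding $H^d\subset L^\infty$. Near a point where $n\neq0$, take coordinates $(x',y)$, in which $\Omega$ is locally a product. The $Z_{ij}$ generate the $\partial_{x'}$, and $H^1_y(H^{d-1}_{x'})\subset L^\infty$.

Now let $F\in L^\infty\cap H^d_Z$. By Step 1, $E,V\in H^d_Z$. So (3.2) applies to each $Z_kp$ and, thanks to (1.5), to $V\cdot n$. Hence $n\cdot\nabla p=n\cdot F-n\cdot V$ is bounded, and (1.4) shows that $E$ is bounded. Thus $\Pi$ is bounded on $L^\infty\cap H^d_Z$.

Let $\operatorname{ad}_I\Pi$ be the iterated commutator of $\Pi$ with the letters of a conormal word $I$. Summing over splittings of $I$ into complementary subwords, we have
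$$
Z_I\Pi F=\sum(\operatorname{ad}_{I'}\Pi)\,Z_{I''}F.\tag{3.3}
$$
By (3.1), each $\operatorname{ad}_{I'}\Pi$ is a sum of products of $\Pi$ and smooth matrices. Therefore $\Pi$ is bounded on $\mathcal A$.

**Step 3: summation.** Using operator norms on $\mathcal A$, put $\pi_0=1+\|\Pi\|$ and $\pi_l=\max_{|I|=l}\|\operatorname{ad}_I\Pi\|$ for $l\ge1$. Let $\pi(\rho)=\sum\pi_l\rho^l/l!$. Leibniz' rule applied to (3.1) gives $\partial_\rho\pi\ll c\,\pi^2$. By induction on the coefficients,
$$
\pi\ll\frac{\pi_0}{1-\pi_0\int_0^\rho c}.
$$
So $\pi(\rho_0)\le2\pi_0$ for small $\rho_0$. By (3.3), the conormal words contribute at most $2\pi_0\|F\|_\rho$ to $\|\Pi F\|_\rho$. The same argument in $L^2$ gives the bound for $|\cdot|_\rho$.

### 3.2. The normal derivatives

The field $E=\Pi F$ is curl-free, and $\operatorname{div}E=\operatorname{div}F$. Hence $n\cdot\nabla E_j=\sum_iZ_{ij}E_i+n_j\operatorname{div}F$. Using (1.4), we get in $\mathcal O$
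$$
Z_0E=\sigma\sum_{k\ge1}A_kZ_kE+\sum_{k\ge0}A'_kZ_kF,\qquad[Z_0,Z_k]=\sum_{i\ge0}c_{ki}Z_i,\tag{3.4}
$$
with coefficients that are analytic uniformly in $\sigma\le1$.

In a word $I$ of length $l$ containing $0$, move the last $0$ to the right end. Then $Z_IE$ is the sum of a term $Z_{I'}Z_0E$ and at most $l-1$ terms $Z_{I_1}[Z_0,Z_k]Z_{I_2}E$ with $|I_1|+|I_2|=l-2$. By (3.4) and induction on the length and the number of zeros, $Z_IE\in\mathcal A$.

Let $E_l$, $F_l$, $c_l$ be the largest $\mathcal A$-norms of the derivatives of length $l$ of $E$, $F$ and the coefficients in (3.4). Let $E_l^{\rm co}$ be the maximum over conormal words only. Then
$$
E_l\le E^{\rm co}_l+C\sum_j\binom{l-1}jc_j\,(\sigma E_{l-j}+F_{l-j})+C(l-1)\sum_j\binom{l-2}jc_jE_{l-1-j}.
$$
Multiply by $\rho^l/l!$ and sum. Every partial sum $\Sigma$ of $\|E\|_\rho$ satisfies
$$
\Sigma\le(2\pi_0+c(\rho))\|F\|_\rho+c(\rho)(\sigma+\rho)\Sigma.
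$$
Choosing $c(\rho_0)(\sigma_0+\rho_0)\le\frac12$ proves Proposition 3.1. ∎

## 4. Existence and uniqueness of solutions

### 4.1. Preliminary estimates

Let $\mathbb K_\rho\subset\mathbb E_\rho$ be defined by $\|\xi\|_\rho+\|D\xi\|_\rho<r$ and $\|V\|_\rho,\|B\|_{\mathcal T_\rho}<R+r$.

**Lemma 4.1.** *Let $r$ and $\rho_0$ be small in terms of $(\Omega,y)$. There is $L=L(\Omega,y,R)$ such that, for $\rho'<\rho\le\rho_0$, $\mathcal F$ maps $\mathbb K_\rho$ into $\mathbb E_{\rho'}$ with bound and Lipschitz constant at most $L/(\rho-\rho')$. Moreover, on $\mathbb K_\rho$,*
$$
|\mathcal F(\mathbf W)-\mathcal F(\mathbf W')|_{\rho'}\le\frac{L}{\rho-\rho'}|\mathbf W-\mathbf W'|_\rho.\tag{4.1}
$$

*Proof.* Call *coefficient* a polynomial in $D\xi$, $V$, $B$, $\beta_B$, $1/J$, $1/(n\cdot an+w^2)$ and fixed analytic functions. At $\xi=0$ the two denominators equal $1$ and $\lambda$, so for small $r$ they are inverted by Neumann series. By (1.6), coefficients are bounded in $\mathcal B_\rho$ on $\mathbb K_\rho$, and they are Lipschitz in $\mathbf W$ for both norms. Call *admissible* a finite sum of terms $b$ and $b\,Z_kb'$, with $k\ge1$ and $b,b'$ coefficients. Admissible expressions obey all three estimates, by (1.6).

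*The first equation.* Apply (1.5) to $V$ and to the columns of $a$, which are divergence-free in $\Omega$. The full gradients of $V\cdot n$ and $n\cdot an$ are then admissible, and hence so is $D(\theta n)$.

The field $V-(V\cdot n)n/\lambda$ lies in $\mathcal T_\rho$, so its normal trace on $\partial\Omega$ vanishes by (1.7). Since $V$ is solenoidal, the Lipschitz function $V\cdot n$ vanishes on $\partial\Omega$, and so does $\theta$.

*The second equation.* We have $v\in\mathcal T_\rho$ with $\beta_v=w\theta/J$. So $F$ is admissible by (1.7). By Proposition 3.1, $\Pi(\mathsf M-I)$ has operator norm at most $\frac12$ for both norms when $r$ is small. The estimates for $E$ follow, using
$$
E-E'=(1+\Pi(\mathsf M-I))^{-1}\Pi\big(F-F'-(\mathsf M-\mathsf M')E'\big).
$$
The field $F-\mathsf ME$ is solenoidal by construction.

*The third equation.* Its right-hand side $\dot B$ is admissible by (1.7). Since $Dn$ is symmetric,
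$$
\dot B\cdot n=w\big(B\cdot\nabla\beta_v-v\cdot\nabla\beta_B-\beta_B\operatorname{div}v\big),
$$
so $\beta_{\dot B}$ is admissible too. Finally, $\dot B=\operatorname{div}(v\otimes B-B\otimes v)$ is divergence-free. As it lies in $\mathcal T_{\rho'}$, it is solenoidal. ∎

### 4.2. Proof of Theorem 1.1

**Step 1: existence.** Nishida's theorem gives a solution of (2.2) in $C^1([0,T];\mathbb K_{3\rho/4})$, with $T$ independent of $\sigma$. For small $r$, the extension of $\xi$ by zero is $\frac12$-Lipschitz. So $\Phi(t)$ is a bi-Lipschitz homeomorphism of $\mathbb M$ which is the identity outside $\Omega$.

Write $E=\nabla Q$, and set $(u,H,q)=(U,K,Q)\circ\Phi^{-1}$. Changing variables in $\int u\cdot\nabla\varphi$ and $\int H\cdot\nabla\varphi$ shows that $u$ and $H$ are solenoidal.

Put $D_t=\partial_t+v\cdot\nabla$ and $h=B/J$. Piola's identity gives
$$
\partial_tJ=\operatorname{div}(\theta an)=-\operatorname{div}(Jv).\tag{4.2}
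$$
The third equation of (2.2) therefore says that $D_t$ commutes with $h\cdot\nabla$. Moreover $D_t\Phi=U$ and $h\cdot\nabla\Phi=K$. Together with the second equation of (2.2), this yields
$$
D_tU-h\cdot\nabla K+G^{-T}\nabla Q=0,\qquad D_tK-h\cdot\nabla U=0.\tag{4.3}
$$
These computations are legitimate because $v\cdot\nabla$ and $h\cdot\nabla$ involve conormal derivatives only.

Multiply (4.3) by $J\varphi(t,\Phi)$, where $\varphi$ is a test function. Integrate by parts using (4.2) and $\operatorname{div}B=0$, and change variables. The result is the weak form of (1.1).

**Step 2: uniqueness and continuity.** The norms increase with $\sigma$, so we may take $\sigma=0$. Let $\delta\mathbf W$ be the difference of two solutions with values in $\mathbb K_s$. Iterate the time integral of (4.1) $j$ times with steps $s/2j$. For $4eLt\le s$, we get
$$
|\delta\mathbf W(t)|_{s/2}\le e^{j}\,|\delta\mathbf W(0)|_s+2^{-j}\sup_{[0,t]}|\delta\mathbf W|_s\qquad\text{for all } j.\tag{4.4}
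$$
Uniqueness follows by letting $j\to\infty$ and repeating on successive intervals.

Take $s=\rho/2$, and decrease $T$ so that $4eLT\le s$. Consider a sequence of data converging in $L^2$ within the set of the theorem. The functions $\beta_{H_0}$ converge boundedly and in measure, hence in $L^2$. The inequality
$$
\|Z_kg\|_{L^2}^2\le C\|g\|_{L^2}\|g\|_{H^2_Z}
$$
then gives convergence in $L^2$ of all conormal derivatives. By dominated convergence, $|\delta\mathbf W(0)|_{\rho/2}\to0$.

By (4.4), $\xi$, $U$ and $K$ converge in $C([0,T];L^2)$. The maps $\Phi$ are uniformly bi-Lipschitz, so they and their inverses converge uniformly. Hence $u$ and $H$ converge in $C([0,T];L^2)$. ∎

### 4.3. Proof of Theorem 1.2 (1)

Apply Theorem 1.1 in case (a), with $S=\Gamma_0\cup\partial\Omega$, $\mathcal O=\Omega\setminus S$ and $\sigma=\sigma_0$. This is possible for small $\rho$, because $H_0\cdot n/y$ is piecewise analytic. Then $\Phi,U,K,Q$ are piecewise analytic. Put $\Gamma(t)=\Phi(t,\Gamma_0)$. Conditions (1.2) hold because $v\cdot n=B\cdot n=0$ on $\Gamma_0$ and $Q$ is Lipschitz.

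Conversely, take any analytic current-vortex sheet with these data. Near the closure of each component of $\Omega\setminus\Gamma_0$, solve
$$
\partial_t\Phi=\theta n,\qquad\Phi(0)=\mathrm{id},
$$
with $\theta$ given by (2.1) and $V=a\,u(t,\Phi)$. This first-order system is continuous in time and analytic in its other arguments, so Nishida's theorem solves it for a short time.

The field $v$ is tangent to $S$, and $\Phi$ sends its trajectories to those of $u$. Hence $\Phi(t)$ maps the initial component onto the corresponding one at time $t$. For $x\in S$ and small $t$, the point $\Phi(t,x)$ is the only intersection near $x$ of the line $x+\mathbb Rn(x)$ with $\Gamma(t)\cup\partial\Omega$. So the maps built on the two sides of $\Gamma_0$ agree there, and they fix $\partial\Omega$.

It follows that $(\xi,V,B)$ takes values in $\mathbb K_s$ for some $R$ and for small $s$ and $t$. Reversing Step 1 shows that it solves (2.2); here $\nabla Q$ is a gradient in $\Omega$ because $[q]=0$. Step 2 gives uniqueness for a short time. The argument can be restarted at any time, which gives uniqueness on $[0,T]$. ∎

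## 5. Approximation by thin layers

We keep case (a), but now take $\mathcal O=\Omega$ and $\sigma=\varepsilon\le\sigma_0$. Functions are extended by zero and lifted to $\mathbb R^d$. Let $\gamma_\varepsilon(x)=(\pi\varepsilon^2)^{-d/2}e^{-x\cdot x/\varepsilon^2}$.

**Lemma 5.1.** *If $g$ is piecewise analytic, there are $\rho,C>0$, independent of $\varepsilon$, such that $\|\gamma_\varepsilon*g\|_\rho\le C$.*

*Proof.* Fix a word $I$ of length $l$, and complex times with $|\tau_j|\le\delta/l$. Let $\Theta$ be the composition of the flows of the $Z_{i_j}$ at times $\tau_j$, ordered so that $Z_I\varphi=\partial_{\tau_1}\cdots\partial_{\tau_l}(\varphi\circ\Theta)|_{\tau=0}$. Let $\Theta'$ be the same composition with the flows of $Z_0$ omitted.

The total time is at most $\delta$. For small $\delta$, Gronwall's lemma gives, on a fixed neighbourhood of $\overline\Omega$,
$$
|\Theta'-\mathrm{id}|+|D\Theta'-I|\le C\delta,\qquad|\Theta-\Theta'|\le C\delta\varepsilon.
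$$
For real $\tau$, the map $\Theta'$ preserves each component of $\Omega\setminus S$. Therefore
$$
(\gamma_\varepsilon*g)(\Theta x)=\int_\Omega\gamma_\varepsilon(\Theta x-\Theta'\tilde x)\,g(\Theta'\tilde x)\det D\Theta'(\tilde x)\,d\tilde x.
$$
With $g$ extended holomorphically from each component, both sides are holomorphic in $\tau$. So the identity holds for complex $\tau$.

The argument of $\gamma_\varepsilon$ is $x-\tilde x+O(\delta|x-\tilde x|+\delta\varepsilon)$. The real part of its square is thus at least $\frac12|x-\tilde x|^2-\varepsilon^2$, and the integral is bounded uniformly in $\varepsilon$ and $I$. Cauchy's inequality gives $|Z_I(\gamma_\varepsilon*g)|\le C(l/\delta)^l$, which suffices for $\rho<\delta/e$. ∎

*Proof of Theorem 1.2 (2).* Set $u_0^\varepsilon=\mathbb P(\gamma_\varepsilon*u_0)$. These fields converge to $u_0$ in $L^2$. They are bounded in some $\mathcal B_\rho$, by Lemma 5.1 and Proposition 3.1. The magnetic field must in addition be made tangent to $S$.

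**Step 1: correction of the normal component.** The field $\widetilde H^\varepsilon=\gamma_\varepsilon*H_0$ is divergence-free on $\mathbb M$ and decays rapidly. Each component of $S$ separates $\mathbb M$, so the flux of $\widetilde H^\varepsilon$ through it is zero. We may therefore solve
$$
\Delta_S\varphi^\varepsilon=\widetilde H^\varepsilon\cdot n/|n|\quad\text{on }S,
$$
with zero mean on each component.

The right-hand side is uniformly analytic on $S$ by Lemma 5.1. It is $O(\varepsilon)$, since $|H_0(\tilde x)\cdot n(x)|\le C|x-\tilde x|$ for $x\in S$. By analytic elliptic regularity and Vitali's theorem, $X^\varepsilon=\nabla_S\varphi^\varepsilon/|n|$ tends to zero on a fixed neighbourhood of $S$ in its complexification.

Take a small Stein neighbourhood of $\overline\Omega$. By Cartan's Theorem B, restriction of holomorphic functions to its hypersurface $\{y=0\}$ is onto, and hence open. So $X^\varepsilon$ has extensions that tend to zero on a fixed complex neighbourhood of $\overline\Omega$, and we may take them real on $\overline\Omega$. Put
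$$
H_0^\varepsilon=\widetilde H^\varepsilon-\operatorname{div}(n\otimes X^\varepsilon-X^\varepsilon\otimes n).
$$
The subtracted field is divergence-free. Its component along $n/|n|$ on $S$ is $\operatorname{div}_S(|n|X^\varepsilon)=\Delta_S\varphi^\varepsilon$. Thus $H_0^\varepsilon$ is solenoidal, tangent to $S$, bounded in some $\mathcal B_\rho$, and convergent to $H_0$ in $L^2$.

**Step 2: the bound in $\mathcal T_\rho$.** By (1.5), $\nabla(H_0^\varepsilon\cdot n)$ is bounded in $\mathcal B_{\rho/2}$. In local coordinates $(x',y)$ near $S$,
$$
\beta_{H_0^\varepsilon}(x',y)=\int_0^1\big(\partial_y(H_0^\varepsilon\cdot n)\big)(x',sy)\,ds.
$$
There, the $Z_k$ and the fields $\partial_{x'}$, $y\partial_y$, $\varepsilon\partial_y$ generate each other, uniformly in $\varepsilon$. The first two kinds commute with $y\mapsto sy$, and the third produces a factor $s\le1$. Away from $S$, the function $1/y$ is analytic. By change of generators, $\beta_{H_0^\varepsilon}$ is bounded in $\mathcal B_\rho$ for a smaller $\rho$.

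**Conclusion.** Theorem 1.1 gives solutions on an interval independent of $\varepsilon$. They are analytic on $\overline\Omega$, because $\sigma>0$ and $\mathcal O=\Omega$. Their convergence is the continuity statement of that theorem, with $\sigma=0$. ∎

## 6. Persistence of analyticity

We now work in the slab, with an analytic solution satisfying (1.8). Constants $C$ depend only on $M$. Interior Sobolev norms are taken on $\{0<|x_3|<1\}$.

### 6.1. Lifting of the front and majorant series

Set
$$
\Psi(x)=(x',x_3+\psi),\qquad\psi=(1-|x_3|)\,e^{-\delta|x_3||D|}f,\tag{6.1}
$$
and from now on let $J=1+\partial_3\psi$, $A=(D\Psi)^{-1}$, $\mathsf M=JAA^T$ and $N=(-\nabla'\psi,1)$. The Poisson kernel is a probability measure, so $J\ge1-\|f\|_{L^\infty}-C\delta$. We fix $\delta=\delta(M)\le1$ so that $J\ge1/2M$.

Let $z=(z^1,z^2)=(u+H,u-H)\circ\Psi$ and $Q=q\circ\Psi$. Let $\omega=(\omega^1,\omega^2)$ be the curls of $u+H$ and $u-H$, composed with $\Psi$. On $x_3=0$ we have $\partial_tf=z^i\cdot N$. Hence $\|\partial_tf\|_{H^{5/2}}\le C$, and $z$, $\nabla\psi$, $\partial_t\psi$ are bounded in $H^3$.

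Let $\bar u=\frac12(u'^++u'^-)$ on the front. For a function $\varphi(t,x')$, put $\chi=\langle D\rangle^{3/2}\varphi$ and
$$
e[\varphi]^2=\int_{\mathbb T^2}(\partial_t\chi+\bar u\cdot\nabla\chi)^2+\mathsf g\nabla\chi\cdot\nabla\chi+\chi^2.
$$
By (1.8), $e[\varphi]$ is equivalent to $\|\varphi\|_{H^{5/2}}+\|\partial_t\varphi\|_{H^{3/2}}$.

Let $\sigma\in(0,\frac12]$, to be fixed below, and write $\partial_\sigma^\alpha=\sigma^{\alpha_3}\partial^\alpha$. Define the formal series
$$
\mathsf S_k[g]=\sum_{l\ge1}\frac{\rho^l}{l!}\max_{|\alpha|=l}\|\partial_\sigma^\alpha g\|_{H^k},\qquad\overline{\mathsf S}_k[g]=\|g\|_{H^k}+\mathsf S_k[g].
$$
The series $\mathsf T_k,\overline{\mathsf T}_k$ are defined in the same way with $\alpha_3=0$, and are also used on $\mathbb T^2$. Finally, set
$$
e_l=\max_{|\alpha|=l}\|\partial^\alpha_\sigma\omega\|_{H^1}+\max_{|\alpha|=l}e[\partial^{\alpha}f],
$$
$$
\mathcal R=\sum_{l\ge2}e_l\frac{\rho^l}{l!},\qquad\mathcal X=\rho+\mathcal R,\qquad\mathcal Y=\mathcal X+\mathsf S_2[z].
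$$
On series, a prime means $\partial_\rho$. Note that $e_1\le C$ and $1\ll\mathcal Y'$.

We write $F\prec G$ if $F\ll CG/(1-C\mathcal Y)$ for some $C$. This relation is transitive and compatible with products, since $(1-C\mathcal Y)^{-2}\ll(1-2C\mathcal Y)^{-1}$. As $\mathcal Y$ has no constant term, iteration gives
$$
F\prec G+\mathcal YF\quad\Longrightarrow\quad F\prec G.\tag{6.2}
$$
Until the end of Lemma 6.1, constants do not depend on $\sigma$.

At a frequency $\zeta\ne0$, we have $|\partial_3^j\hat\psi|\le(1+j)|\zeta|^je^{-\delta|x_3||\zeta|}|\hat f|$. Also $|\zeta|\le\sqrt2\max|\zeta_i|$, and $(1+j)(\sqrt2\sigma)^j$ is bounded. Integration in $x_3$ gives $\mathsf S_k[\psi]\ll C(\rho+\mathsf T_{k-1/2}[f])$, and likewise for $\partial_t\psi$. Thus
$$
\mathsf S_1[\omega]+\mathsf T_{5/2}[f]+\mathsf T_{3/2}[\partial_tf]+\mathsf S_3[\psi]+\mathsf S_2[\partial_t\psi]\ll C\mathcal X.\tag{6.3}
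$$

For $k=1,2$, Leibniz' rule and the inclusion $H^2\cdot H^k\subset H^k$ give
$$
\begin{gathered}\mathsf S_k[gh]\ll C\,\mathsf S_k[g]\,\overline{\mathsf S}_2[h]+C\|g\|_{H^2}\mathsf S_k[h],\\ \sum_l\frac{\rho^l}{l!}\max_{|\alpha|=l}\|[\partial^\alpha_\sigma,g]h\|_{H^k}\ll C\,\mathsf S_2[g]\,\overline{\mathsf S}_k[h].\end{gathered}\tag{6.4}
$$
The same bounds hold for $\mathsf T$, and on $\mathbb T^2$ with all indices equal to $3/2$.

Let $b$ denote any polynomial in $\nabla\psi$, $1/J$, $1/|N|^2$, $z$ and $\partial_t\psi$. Then
$$
\|b\|_{H^3}\le C,\qquad\mathsf S_2[b]\prec\mathcal Y,\qquad\mathsf S_2[b]\prec\mathcal X\ \text{ if $z$ and $\partial_t\psi$ do not occur in $b$}.\tag{6.5}
$$
For products this follows from (6.3) and (6.4). For inverses, use $\partial^\alpha g^{-1}=-g^{-1}[\partial^\alpha,g]g^{-1}$ for $\alpha\ne0$, together with (6.2).

### 6.2. Estimate of the velocity and the magnetic field

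We use the div-curl estimate of [SWZ, Proposition 4.1]. If $W$ is a field on $\Omega^\pm(t)$ with $W_3=0$ on the wall, then for $k=2,3$,
$$
\|W\|_{H^k}\le C\big(\|(\operatorname{div}W,\operatorname{curl}W)\|_{H^{k-1}}+\|W\cdot N\|_{H^{k-1/2}(\mathbb T^2)}+\|W\|_{H^1}\big).\tag{6.6}
$$
The constant depends only on $\|f\|_{H^{7/2}}$ and on the distance from the front to the walls.

**Lemma 6.1.** *We have $\mathcal Y\ll C_0(\mathcal X+\sigma\mathcal Y)/(1-C_0\mathcal Y)$, where $C_0\geq1$ depends only on $M$.*

*Proof.* For $\alpha_3=0$, apply (6.6) with $k=2$ to $(\partial^\alpha z^i)\circ\Psi^{-1}$. Its divergence, curl and normal trace are $0$, $\partial^\alpha\omega^i$ and $\partial^\alpha\partial_tf$, up to commutators $[\partial^\alpha,A]\nabla z$ and $[\partial^\alpha,N]\cdot z$. By (6.4) and (6.5), the series of these commutators are $\prec\mathcal X\,\overline{\mathsf S}_2[z]\prec\mathcal X$. The last term of (6.6) contributes $\mathsf T_1[z]\ll C\rho\,\overline{\mathsf S}_2[z]\prec\mathcal X$. Hence $\mathsf T_2[z]\prec\mathcal X$.

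The divergence and curl determine $N\cdot\partial_3z^i$ and $N\times\partial_3z^i$. So $\partial_3z=b\cdot(\nabla'z,\omega)$, with $b$ as in (6.5). The multi-indices with $\alpha_3\ge1$ therefore contribute to $\mathsf S_2[z]$ at most
$$
C\sigma\,\overline{\mathsf S}_2[b]\int_0^\rho\big(\overline{\mathsf S}_2[\nabla'z]+\overline{\mathsf S}_2[\omega]\big).
$$
Now $\overline{\mathsf S}_2[\nabla'z]\ll C\mathcal Y'$ and $\sigma\overline{\mathsf S}_2[\omega]\ll C(\mathcal X+\mathcal X')$. This contribution is thus $\prec\sigma\mathcal Y+\mathcal X$. ∎

We fix $\sigma=1/4C_0$. Then
$$
\overline{\mathsf S}_2[\nabla z]+\overline{\mathsf S}_1[\nabla\omega]+\overline{\mathsf T}_{3/2}[(\nabla^2f,\nabla\partial_tf)]\ll C\mathcal Y'.\tag{6.7}
$$
Let $\mathcal Q$ denote any finite sum of terms $b\,\partial z\,\partial z$. By (6.4), (6.5) and (6.7),
$$
\mathsf S_1[\mathcal Q]\prec\mathcal Y\mathcal Y',\qquad\overline{\mathsf S}_1[\mathcal Q]\prec\mathcal Y'.\tag{6.8}
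$$

### 6.3. Estimate of the pressure and the front

Equations (1.1) say that $(\partial_t+(u\mp H)\cdot\nabla)(u\pm H)=-\nabla q$. Take the divergence of these equations, and apply $\partial_t+(z^2)'\cdot\nabla'$ to the relation $\partial_tf=z^1\cdot N$. We obtain
$$
\operatorname{div}(\mathsf M\nabla Q)=\mathcal Q,\quad[Q]=0,\quad\partial_3Q|_{x_3=\pm1}=0,\quad(\mathsf M\nabla Q)_3|_{x_3=0^\pm}=-\mathcal D^\pm f,\tag{6.9}
$$
where
$$
\mathcal D^\pm=\partial_t^2+2u'^\pm\cdot\nabla\partial_t+(u'^\pm\otimes u'^\pm-H'^\pm\otimes H'^\pm):\nabla^2.
$$
The average of these two operators is
$$
\mathcal D=\partial_t^2+2\bar u\cdot\nabla\partial_t+(\bar u\otimes\bar u-\mathsf g):\nabla^2.
$$
The next lemma shows that averaging the two fluxes gains a derivative.

**Lemma 6.2.** *Let $P$ be piecewise smooth, with $[P]=0$ and $\partial_3P=0$ on the walls. Put $g=\operatorname{div}(\mathsf M\nabla P)$ on each side, and $h^\pm=(\mathsf M\nabla P)_3|_{x_3=0^\pm}$. Then*
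$$
\|\nabla P\|_{H^2}\le C\big(\|g\|_{H^1}+\|[h]\|_{H^{3/2}}\big),\qquad\|h^++h^-\|_{H^{3/2}}\le C\big(\|g\|_{H^1}+\|[h]\|_{H^{1/2}}\big).
$$

*Proof.* Let $\mathcal N^\pm$ be the Dirichlet–Neumann operators of $\Omega^\pm(t)$, with the Neumann condition on the walls. For $\varphi$ of mean zero and $s=\frac12,\frac32$, [SWZ, Lemma 3.1, Propositions 3.1 and 3.2] give
$$
\|\varphi\|^2_{H^{1/2}}\le C(\mathcal N^\pm\varphi,\varphi),\quad\|\varphi\|_{H^{s+1}}\le C\|\mathcal N^\pm\varphi\|_{H^s},\quad\|(\mathcal N^+-\mathcal N^-)\varphi\|_{H^s}\le C\|\varphi\|_{H^s}.
$$
Writing $2\mathcal N^+=(\mathcal N^++\mathcal N^-)+(\mathcal N^+-\mathcal N^-)$, we deduce $\|\varphi\|_{H^{s+1}}\le C\|(\mathcal N^++\mathcal N^-)\varphi\|_{H^s}$, first for $s=\frac12$ and then for $s=\frac32$.

We may assume that $\varphi=P|_{x_3=0}$ has mean zero. Split $P\circ\Psi^{-1}$ into the harmonic extension of $\varphi$ and a part vanishing on the front. By elliptic regularity, their $H^3$ norms are at most $C\|\varphi\|_{H^{5/2}}$ and $C\|g\|_{H^1}$. Thus $h^\pm=h_0^\pm\mp\mathcal N^\pm\varphi$, with $\|h_0^\pm\|_{H^{3/2}}\le C\|g\|_{H^1}$.

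The difference of these two identities bounds $\|\varphi\|_{H^{s+1}}$ by $C(\|g\|_{H^1}+\|[h]\|_{H^s})$. The case $s=\frac32$ gives the first estimate. The case $s=\frac12$ and the sum of the identities give the second. ∎

**Proposition 6.3.** *For almost every $t$, we have $\partial_t\mathcal R\prec\mathcal Y\mathcal Y'$.*

*Proof.* The $e_l$ are locally Lipschitz in time, so it suffices to bound the time derivative of each quantity under the maxima.

**Step 1: the curls.** We have $(\partial_t+b\cdot\nabla)\omega^1=\mathcal Q$ with $b=A(z^2-(0,0,\partial_t\psi))$, and symmetrically for $\omega^2$. The field $b$ is Lipschitz by (6.5), and tangent to the planes $x_3=0,\pm1$. Therefore
$$
\frac d{dt}\|\partial_\sigma^\alpha\omega\|_{H^1}\le C\big(\|\partial_\sigma^\alpha\omega\|_{H^1}+\|[\partial^\alpha_\sigma,b]\nabla\omega\|_{H^1}+\|\partial_\sigma^\alpha\mathcal Q\|_{H^1}\big).
$$
By (6.3)–(6.5), (6.7) and (6.8), the series of the right-hand sides is $\prec\mathcal Y\mathcal Y'$.

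**Step 2: the pressure.** Let $\alpha_3=0$ and $k_\alpha=[\partial^\alpha,\mathsf M]\nabla Q$. By (6.9), Lemma 6.2 applies to $P=\partial^\alpha Q$ with
$$
g_\alpha=\partial^\alpha\mathcal Q-\operatorname{div}k_\alpha,\qquad h_\alpha^\pm=-\partial^\alpha\mathcal D^\pm f-k_{\alpha,3}^\pm.
$$
Put $\mathcal P=\overline{\mathsf T}_2[\nabla Q]$. By (6.4), the series of $\|k_\alpha\|_{H^2}$ is $\prec\mathcal Y\mathcal P$. The term $\partial_t^2f$ cancels in $\mathcal G=\mathcal D^+f-\mathcal D^-f$, so (6.7) gives
$$
\overline{\mathsf T}_{3/2}[\mathcal G]\prec\mathcal Y',\qquad\mathsf T_{1/2}[\mathcal G]\ll C\rho\,\overline{\mathsf T}_{3/2}[\mathcal G]\prec\mathcal Y\mathcal Y'.
$$
The first estimate of Lemma 6.2 yields $\mathcal P\prec\mathcal Y'+\mathcal Y\mathcal P$. Hence $\mathcal P\prec\mathcal Y'$ by (6.2). In particular $\|\nabla Q\|_{H^2}\le C$, and so $\|\partial_tz\|_{H^2}\le C$.

The second estimate of Lemma 6.2 and (6.8) now show that the series of $\|h_\alpha^++h_\alpha^-\|_{H^{3/2}}$, over $|\alpha|\ge1$, is $\prec\mathcal Y\mathcal Y'$. The same holds for $\|k_\alpha\|_{H^2}$. Therefore
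$$
\mathsf T_{3/2}[\mathcal Df]\prec\mathcal Y\mathcal Y'.\tag{6.10}
$$

**Step 3: the front.** The coefficients of $\mathcal D$ are bounded in $H^{5/2}(\mathbb T^2)$. By Step 2, their time derivatives are bounded in $L^\infty$. The energy identity for wave equations and the usual commutator bound $\|[\langle D\rangle^{3/2},b]g\|_{L^2}\le C\|b\|_{H^{5/2}}\|g\|_{H^{1/2}}$ give
$$
\frac d{dt}e[\varphi]\le C\big(e[\varphi]+\|\mathcal D\varphi\|_{H^{3/2}}\big).
$$
Take $\varphi=\partial^\alpha f$, so that $\mathcal D\varphi=\partial^\alpha\mathcal Df-[\partial^\alpha,\mathcal D]f$. The first term is controlled by (6.10). The series of the second is $\prec\mathcal Y\mathcal Y'$ by (6.4), (6.5) and (6.7). ∎

### 6.4. Proof of Theorem 1.3

**Step 1: the radius of analyticity.** In Lemma 6.1 and Proposition 6.3, the coefficient of $\rho^l$ on the right involves only coefficients of $\mathcal X,\mathcal Y$ of order at most $l$. Both statements therefore hold when $\mathcal R,\mathcal X,\mathcal Y$ are truncated at any fixed order. We evaluate these polynomials at $\rho>0$.

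By Lemma 6.1 and continuity from $\rho=0$, there is $\eta=\eta(M)>0$ such that $\mathcal X\le\eta$ implies $\mathcal Y\le4C_0\mathcal X$. Differentiating the inequality of that lemma in $\rho$, and decreasing $\eta$, we also get $\mathcal Y'\le8C_0\mathcal X'$. After a further decrease of $\eta$, Proposition 6.3 gives
$$
\partial_t\mathcal R\le C_1(\rho+\mathcal R)(1+\mathcal R')\qquad\text{whenever }\rho+\mathcal R\le\eta.
$$

The data are analytic, and $\mathcal R$ starts at order two. So there is $\rho_*\le\eta/3$ such that $\mathcal R(0,\rho_*)\le\rho_*$ for every truncation. Put
$$
\Lambda=9C_1,\qquad\rho(t)=\rho_*e^{-\Lambda t},\qquad\mu(t)=\mathcal R(t,\rho(t))/\rho(t).
$$
We have $\mathcal R'\ge2\mu$. Hence, whenever $1\le\mu\le2$,
$$
\dot\mu\le3C_1(1+\mathcal R')-\Lambda(\mathcal R'-\mu)\le\tfrac12(9C_1-\Lambda)\mathcal R'=0.
$$
Thus $\mu\le1$ on $[0,T)$. Removing the truncation gives $\mathcal Y(t,\rho(t))\le8C_0\rho(t)$. This is the estimate in (1), with $\rho_1=\sigma\rho_*$.

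**Step 2: continuation.** Let $T<\infty$. The functions $f$ and $z$ are uniformly analytic, and Lipschitz in time with values in $L^2$. They therefore converge in an analytic norm as $t\to T$.

The bound $\mathcal P\prec\mathcal Y'$ controls the tangential derivatives of $\nabla Q$. The Cauchy–Kowalevskaya theorem in the variable $x_3$, applied to the equation in (6.9), then shows that $Q$ is uniformly piecewise analytic. By compactness and uniqueness for the transmission problem, $\nabla Q$ converges to the pressure gradient of the limiting data. Theorem 1.2 (1), applied at time $T$, extends the solution. This proves (1).

**Step 3: the lifespan.** Suppose the data satisfy (1.8) with constant $M_0$, and that (1.8) holds on $[0,t]$ with constant $M$. Then $f$, $\bar u$ and $\mathsf g$ vary in $L^\infty$ at a rate at most $C(M)$. The following quantities also grow at a rate at most $C(M)$:

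- the energies $e[\partial_jf]$, by Step 3 of Proposition 6.3 with $|\alpha|=1$;
- the $H^2(\Omega^\pm(t))$ norms of the curls and the $H^1(\Omega^\pm(t))$ norms of $u,H$, by their transport equations and the bound on $\nabla q$.

So, for $t\le T(M_0,M)$, these quantities are bounded in terms of $M_0$, while $\mathsf g\ge I/2M_0$ and $|f|\le1-1/2M_0$. Since $\partial_tf$ has mean zero, the energies bound $\|f\|_{H^{7/2}}+\|\partial_tf\|_{H^{5/2}}$ in terms of $M_0$. Then (6.6) with $k=3$ gives (1.8) with a constant $M_1\geq M_0$ that depends only on $M_0$.

Choose $M=2M_1$. By continuity and part (1), the solution exists up to time $T(M_0,2M_1)$. ∎

## 7. Conclusion and perspectives

Analytic current-vortex sheets exist for fronts of any size and topology, and they are limits of smooth flows even when they are unstable. In the stable range, Theorem 1.3 and the uniqueness theorem of [SWZ] show that the Sobolev solution with analytic data remains analytic as long as bounds of the form (1.8) hold.

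Two questions are not settled here. Theorem 1.3 is proved only for graphs, although we expect it to hold for the fronts considered in [LX]. Its proof also uses the strict inequality in (1.3), and we do not know whether analyticity persists when that inequality degenerates.
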